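\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sosupp}{sosupp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{abstract}
We study the recovery of real $k$-forms $q_1,\ldots,q_m$ in $n$ variables from their weighted sums of squares and of cubes. Blomenhofer gave a semidefinite criterion under which the addends can be computed and the decomposition is the unique one of minimum rank. He verified it on open sets of addends for $m\le n-1$. We determine its range asymptotically. For each $k\ge2$, the largest rank for which it holds on an open set is $(\rho_k+o(1))\binom{n+k-1}{k}$, where $\rho_k=1-(1-2/\binom{2k}{k})^{1/2}$. The same expression gives the maximum typical length of a uniquely representable sum of squares, which answers a question of his to leading order. We also show that the criterion holds with high probability for $c_kn^k$ Gaussian trace-free forms, simultaneously for all positive weights. He had conjectured unique representability for $k=2$ and $m=n$. As an application, typical mixtures of up to $0.09n^2$ centered Gaussians are recovered from their moments of degree at most six, with a proof of uniqueness.
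\end{abstract}

\title[Certified powers-of-forms decomposition]{The rank threshold for certified powers-of-forms decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $S_k$ be the space of real forms of degree $k$ in $X=(X_1,\ldots,X_n)$, and let $N=\binom{n+k-1}{k}$ be its dimension. A third order \emph{powers-of-forms (POF) decomposition} of \emph{rank} $m$ of a pair $(f_2,f_3)\in S_{2k}\times S_{3k}$ is a representation
\begin{equation}\label{eq:pof}
f_d=\sum_{i=1}^m\lambda_iq_i^d\qquad(d=2,3)
\end{equation}
with \emph{addends} $q_i\in S_k$ and \emph{weights} $\lambda_i>0$. For $k=1$, this is symmetric tensor decomposition. For $k=2$, it is the moment problem for mixtures of centered Gaussians.

Two kinds of uniqueness results are known. Generic identifiability holds up to high rank \cite{BCMO}, but it neither finds a decomposition nor tells whether a given one is unique. An \emph{algorithmic uniqueness theorem} does both. The model case is Jennrich's theorem for $k=1$, which covers linearly independent addends. For $k=2$, recovery algorithms were given by Ge, Huang and Kakade \cite{GHK} for $m=\mathcal O(\sqrt n)$, and by Bafna, Hsieh, Kothari and Xu \cite{BHKX} for $m\le n/\mathrm{polylog}(n)$. The methods of \cite{GKS,KST} concern higher powers.

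The closest work is that of Blomenhofer \cite{Blo}. It is based on the \emph{Sum-of-Squares support}
\[
\sosupp f_2=\{p\in S_k\mid f_2-\lambda p^2\text{ is a sum of squares for some }\lambda>0\}.
\]
Suppose that this space has no cubic relations and that the addends are linearly independent. He proves that \eqref{eq:pof} is then the unique decomposition of minimum rank, and computes it by semidefinite programming (Theorem~\ref{thm:blo} below). He verifies the hypothesis on a Euclidean open set of addends for $m\le n-1$. His argument uses real common zeros of the addends, and $n$ general forms have none besides the origin. Whether the hypothesis can hold for $\Theta(n^2)$ quadratics is the main problem left open in \cite{Blo}.

\subsection{Overview of contributions and main results}
Throughout, $k\ge2$ is fixed and $n$ is large. We put
\[
\delta_k=2\Big/\binom{2k}{k},\qquad \rho_k=1-\sqrt{1-\delta_k}.
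\]

\begin{defi}
A tuple $q\in S_k^m$ is \emph{certifiable} if it is linearly independent and $\sosupp(\sum_i\lambda_iq_i^2)$ has no cubic relations for all $\lambda\in\R_{>0}^m$.
\end{defi}

On a certifiable tuple, the algorithm of \cite{Blo} thus succeeds and proves uniqueness, whatever the weights are. A sum of squares is \emph{uniquely representable} if it has only one representation as a sum of squares, up to orthogonal transformations. Our first result locates the threshold for both properties.

\begin{theorem}\label{thm:typical}
Let $k\ge2$ and $\varepsilon>0$. For all sufficiently large $n$, the following hold.
\begin{enumerate}[(a)]
\item If $m\le(\rho_k-\varepsilon)N$, there is a nonempty Euclidean open set of certifiable tuples in $S_k^m$. For these tuples and all positive weights, $f_2$ is uniquely representable, and \eqref{eq:pof} is the unique POF decomposition of minimum rank and can be computed efficiently.
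\item If $m\ge(\rho_k+\varepsilon)N$, the set of linearly independent $q\in S_k^m$ for which $\sum_iq_i^2$ is uniquely representable has empty interior. So does the set of certifiable tuples.
\end{enumerate}
\end{theorem}

For quadratics, the threshold is $\bigl(\frac12-\frac1{\sqrt6}+o(1)\bigr)n^2\approx0.0918\,n^2$. This answers \cite[Question 4.11]{Blo} to leading order.

An open set can be small. The second result shows that certifiable tuples are also the rule among trace-free forms, at the same order of rank. Here $S_k$ is identified with the symmetric tensors in $(\R^n)^{\otimes k}$. A \emph{Gaussian trace-free form} is a standard Gaussian vector in the subspace of trace-free tensors, i.e., of harmonic forms. For $k=2$, it is $X^T(A-\frac1n\tr(A)I_n)X$, where $A$ has independent standard normal entries.

\begin{theorem}\label{thm:random}
For each $k\ge2$ there is $c_k>0$ with the following property. If $m\le c_kn^k$ and $q_1,\ldots,q_m$ are independent Gaussian trace-free $k$-forms, then with probability $1-\mathcal O(n^{-k})$ the tuple $q$ is certifiable. On this event, $\sum_iq_i^2$ is uniquely representable, and every linearly independent tuple in $\langle q_1,\ldots,q_m\rangle$ is certifiable.
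\end{theorem}

The case $k=2$, $m=n$ proves \cite[Conjecture 4.10]{Blo}.\footnote{We read \cite[Definition 4.9]{Blo} with the factor $\frac1n$ in front of the trace, which is needed for the forms to be trace-free.} Only the span has to be random. The addends within it and their weights may be chosen adversarially.

\subsection{Learning centered Gaussian mixtures}
The next statement raises the number of components in \cite[Corollary 1.6]{Blo} from $n-1$ to quadratic order.

\begin{corollary}\label{cor:gmm}
Let $(u_1,\ldots,u_m)\in S_2^m$ be certifiable and let $p\in S_2$. Consider a mixture of centered Gaussians with positive definite covariance forms $p+u_1,\ldots,p+u_m$ and positive weights. No other mixture of at most $m$ centered Gaussians has the same moments of degree at most $6$. Its parameters can be computed efficiently from these moments, without knowledge of $p$.

For large $n$, this applies to a nonempty open set of covariances if $m\le0.09n^2$. It applies with high probability to Gaussian trace-free $u_i$ if $m\le c_2n^2$.
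\end{corollary}

\subsection{Relevance of results}
Linearly independent addends satisfy $m\le N$. The order $n^k$ in both theorems is therefore the best possible for a result of Jennrich's type.

Long uniquely representable sums of squares appear in work of Scheiderer \cite{Sch}. They are built from forms with many real common zeros, so the tuples lie in a proper subvariety. In the random setting, Hsieh and Kothari \cite{HK} construct degree-four pseudo-expectations for $n^2/\mathrm{polylog}(n)$ random quadratic equations. These are close relatives of the dual certificates in Theorem~\ref{thm:random}, which covers every degree and loses no logarithms.

The results have three limitations. The constant $\rho_k$ is optimal for the criterion of \cite{Blo}, and we claim no lower bound against other algorithms. The best value of $c_k$ remains open. Finally, as in \cite{Blo} and unlike in \cite{BHKX}, our open sets are Euclidean and not Zariski open.

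\section{Preliminaries}

\subsection*{Notation}
Write $S=\R[X]$ and $[s]=\{1,\ldots,s\}$. For subspaces $U,W\subseteq S$, the span of all products is $UW$. A space $U\subseteq S_k$ has \emph{no cubic relations} if $\Sym^3U\to S_{3k}$ is injective. Then $\Sym^2U\to S_{2k}$ is injective, too. The \emph{density} of $U$ in $W\supseteq U$ is $\dim U/\dim W$.

A property holds for \emph{general} parameters if it holds on a nonempty Zariski open set. Such a set meets every nonempty Euclidean open set. A linear map that depends algebraically on parameters attains its largest rank for general parameters, so one example suffices to bound this rank from below.

We often partition the variables into \emph{blocks}, with linear spans $V_i\subseteq S_1$. This gives a multigrading $S=\bigoplus_\alpha S_\alpha$. For a set $I$ of blocks, put $V_I=\prod_{i\in I}V_i\cong\bigotimes_{i\in I}V_i$. The multidegrees of the spaces $V_I$ are called \emph{squarefree}.

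Since $\rho_k=\delta_k/(1+\sqrt{1-\delta_k})$ and $\delta_{k+1}\le\delta_k/3$, we have
\begin{equation}\label{eq:rho}
\rho_{k+1}\le\rho_k/3,\qquad \rho_k\le\rho_2<1/5,\qquad\rho_k<2^{-k}.
\end{equation}

\subsection{Gram spectrahedra}
The representations $f=\sum_jp_j^2$ modulo orthogonal transformations correspond to the positive semidefinite (psd) \emph{Gram matrices} $\sum_jp_j\otimes p_j\in\Sym^2S_k$ of $f$. These form the Gram spectrahedron of $f$, and $\sosupp f$ is the sum of their images \cite[Section 2.1]{Blo}. On the dual side, a linear functional $E$ defines the bilinear form $M_E(p,p')=E(pp')$.

\begin{defi}
Let $U\subseteq W\subseteq S_k$ and $m=\dim U$.
\begin{enumerate}[(a)]
\item $U$ is \emph{exposed in $W$} if there is a functional $E$ on $WW$ such that $M_E$ is psd on $W$ with kernel $U$.
\item $U$ is \emph{free in $W$} if $\dim UW=m\dim W-\binom m2$. Equivalently, the kernel of $U\otimes W\to UW$ is spanned by the \emph{trivial relations} $u\otimes u'-u'\otimes u$ with $u,u'\in U$.
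\end{enumerate}
If $W$ is not mentioned, then $W=S_k$.
\end{defi}

Subspaces of free spaces are free. If $U$ contains every element of $W$ that vanishes on the real zero set of $U$, then $U$ is exposed in $W$: take for $E$ a sum of evaluations at finitely many suitable zeros.

\subsection{Powers-of-forms decomposition}
As in \cite{Blo}, an algorithm is \emph{efficient} if it uses linear algebra and semidefinite programming on objects of polynomial size, with the solver treated as a black box. We rely on two known results.

\begin{theorem}[{Jennrich; see \cite{LRA}, \cite[Theorem 2.3]{Blo}}]\label{thm:jennrich}
If $k=1$ and the addends in \eqref{eq:pof} are linearly independent, then \eqref{eq:pof} is the unique POF decomposition of minimum rank, and it can be computed efficiently from $(f_2,f_3)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{Blo}}]\label{thm:blo}
The same conclusion holds for every $k$, provided that the addends are linearly independent and $\sosupp f_2$ has no cubic relations.
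\end{theorem}

The algorithm computes a basis of $\sosupp f_2$ by semidefinite programming, writes $f_2$ and $f_3$ as polynomials in this basis, and applies Theorem~\ref{thm:jennrich}.

\section{Certificates for POF decomposition}

\subsection{Overview of ideas and techniques}
We have to construct large exposed spaces.

\subsubsection*{First idea: Perturbing away the zeros}
Real zeros make a space exposed, but they disappear under perturbation. If the space is also free, the exposing functional survives. It is therefore enough to find a single space that is both exposed and free. We look for it among direct sums of spaces of multilinear forms.

\subsubsection*{Second idea: From few relations to none}
For such direct sums, relations of squarefree multidegree are governed by a problem about subspaces of a tensor product. We solve it up to density $\rho_k$. For small blocks, the other multidegrees are rare, so there are few relations in total. We then show that a single relation at a slightly lower density would force many.

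\subsubsection*{Third idea: A self-improving norm bound}
For random forms, we correct the Gaussian moment functional by least squares. The norm of the correction bounds its own derivative. By a Gaussian inequality, the derivative in turn bounds the norm, with a small factor.

\subsection{Certificates and their stability}

\begin{prop}\label{prop:cert}
Let $q\in S_k^m$ be linearly independent with span $U$.
\begin{enumerate}[(a)]
\item If $U$ is exposed and has no cubic relations, then $q$ is certifiable.
\item If $q$ is certifiable, then every $f=\sum_jv_j^2$ with all $v_j\in U$ is uniquely representable, and $\sosupp f$ is the span of the $v_j$. In particular, every linearly independent tuple in $U$ is certifiable.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $E$ expose $U$. If $\sum_i\lambda_iq_i^2=\sum_jp_j^2$, then $\sum_jE(p_j^2)=0$, so all $p_j$ lie in $U$. Hence the Sum-of-Squares support is $U$.

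(b) The space $U'=\sosupp\sum_iq_i^2$ contains $U$ and has no cubic relations. For small $t>0$, the form $\sum_iq_i^2-tf$ is a sum of squares. Thus $\sosupp f\subseteq U'$, and all Gram matrices of $f$ lie in $\Sym^2U'$. This space injects into $S_{2k}$.
\end{proof}

The upper bound is the usual dimension count for sums of squares, cf.\ \cite{CLR}.

\begin{proof}[Proof of Theorem~\ref{thm:typical}(b)]
The map $q\mapsto\sum_iq_i\otimes q_i$ is a submersion from the linearly independent tuples onto the manifold of psd matrices of rank $m$, which has dimension $mN-\binom m2$. If the first set in (b) has an interior point, then an open subset of this manifold maps injectively and continuously to $S_{2k}$. Hence $mN-\binom m2\le\dim S_{2k}$. For $x=m/N\le1$, this gives $2x-x^2\le\delta_k+o(1)$, so $x\le\rho_k+o(1)$. By Proposition~\ref{prop:cert}(b), the second set is contained in the first.
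\end{proof}

The next lemma is a form of the stability of nondegenerate, strictly complementary solutions of semidefinite programs, cf.\ \cite{AHO}.

\begin{lemma}\label{lem:open}
The $m$-dimensional subspaces that are exposed and free in $W$ form a Euclidean open subset of the Grassmannian of $W$.
\end{lemma}
\begin{proof}
Fix an inner product on $W$, and let $\mathcal L$ be the space of all matrices $M_E$. Let $P$ be the orthogonal projection onto $U$ and $P^\perp=\id-P$. On symmetric matrices, put
\begin{equation}\label{eq:PT}
\pi_U(M)=M-P^\perp MP^\perp.
\end{equation}
This is the orthogonal projection onto a space $T_U$ of dimension $m\dim W-\binom m2$. We have $\pi_U(M_E)=0$ if and only if $E$ vanishes on $UW$. So $\pi_U|_{\mathcal L}$ has rank $\dim UW$, and $U$ is free if and only if $\pi_U(\mathcal L)=T_U$.

Let $U$ be free, and let $M\in\mathcal L$ be psd with kernel $U$. All $U'$ near $U$ are free, and the pseudoinverse of $\pi_{U'}|_{\mathcal L}$ is continuous in $U'$. Since $\pi_{U'}(M)\to0$ as $U'\to U$, there are $\Delta\in\mathcal L$ with $\Delta\to0$ and $\pi_{U'}(M-\Delta)=0$. The matrix $M-\Delta$ vanishes on $U'$ and, by continuity, has $\dim W-m$ positive eigenvalues. Hence it is psd with kernel $U'$.
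\end{proof}

\section{Verification of the requirements}

\subsection{First condition: Cubic relations of general forms}
That $\Theta(n^2)$ general quadratics have no cubic relations is implicit in \cite{BHKX}, as noted in \cite{Blo}. We need every degree $k$ and a constant of at least $\rho_k$.

\begin{prop}\label{prop:cubic}
For large $n$ and $m\le\rho_kN$, the span of $m$ general $k$-forms has no cubic relations.
\end{prop}
\begin{proof}
Take $\gamma>\rho_k$ and $b$ from Lemma~\ref{lem:three}, and form $\lfloor n/b\rfloor$ blocks of $b$ variables. For each $k$-set $I$ of blocks, choose a general $U_I\subseteq V_I$ of density $\gamma$. Then $U'=\bigoplus_IU_I$ has dimension $m'=(\gamma+o(1))N$.

The kernel $R$ of $\Sym^3U'\to S_{3k}$ is multigraded, and it vanishes in squarefree multidegrees by Lemma~\ref{lem:three}. There are $\mathcal O(n^{3k-1})$ other multidegrees, and each contributes a bounded dimension. So $\dim R<\binom{e+3}{3}$ for some $e=o(N)$.

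Let $y_1>\dots>y_{m'}$ be a general basis of $U'$, and order the monomials lexicographically. By Galligo's theorem \cite[Theorems 15.20 and 15.23]{Eis}, the set of leading monomials of $R$ is stable under replacing a factor $y_j$ by $y_i$ with $i<j$. If $R$ contained a nonzero cubic in $y_{e+1},\ldots,y_{m'}$, then all $\binom{e+3}{3}$ cubic monomials in $y_1,\ldots,y_{e+1}$ would be leading monomials. This is impossible. Hence $y_{e+1},\ldots,y_{m'}$ have no cubic relations, and $m'-e\ge\rho_kN$ for large $n$.
\end{proof}

\subsection{Second condition: Open sets of exposed spaces}
We first show that multigraded spaces are free up to density $\rho_k$. For unrestricted general forms, freeness in this range is what Fr\"oberg's conjecture \cite{Fro} predicts in degree $2k$. The strict growth argument in Step 2 is in the spirit of Nenashev \cite{Nen}.

Fix $s\ge k$, and let $\mathcal I$ be the set of $k$-subsets of $[s]$. Partition the variables into blocks $V_0,\ldots,V_s$ with
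\begin{equation}\label{eq:blocks}
\dim V_1=\dots=\dim V_s=b,\qquad b\le\dim V_0\le2b.
\end{equation}

\begin{prop}\label{prop:free}
Let $0<\rho<\rho_k$. There is $b_0$ such that the following holds for all large multiples $b$ of $b_0$ and all $r\le\rho b^k$. If the $U_I\subseteq V_I$ are general of dimension $r$, then $U=\bigoplus_{I\in\mathcal I}U_I$ is free.
\end{prop}
\begin{proof}
Call an element $z=(z_I)\in\prod_{I\in\mathcal I}V_I$ a \emph{layer}. For a tuple $\mathbf z$ of $r$ layers, let $U(\mathbf z)$ be the span of all their entries. For any space $U$ of dimension $m$, put $\df U=mN-\binom m2-\dim US_k$. If $v\notin U$, then
\begin{equation}\label{eq:def}
\df(U+\R v)-\df U=\dim\bigl(\{p\in S_k\mid pv\in US_k\}/U\bigr)\ge0.
\end{equation}
Write $\df(r)$ for $\df U(\mathbf z)$ with $r$ general layers. Fix a rational $x$ with $\rho<x<\rho_k$, and let $r_1=xb^k$.

\smallskip\noindent
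\textbf{Step 1: $\df(r_1)=\mathcal O(b^{2k-1})$.}
Apply Lemma~\ref{lem:two} to all $k$-subsets $J$ of $2k$ sites, each with density $x$. The load is $\binom{2k}{k}(x-x^2/2)<1$. We obtain a dimension $b_0$ of the sites for which the only relations among general spaces $U_J\otimes V_{J^c}$ are the trivial ones, which come from the subspaces $U_J\otimes U_{J^c}$. This remains true if some $U_J$ are replaced by zero.

Split all blocks into sub-blocks of size $b_0$, with fewer than $b_0$ variables of $V_0$ left over. For each set $J$ of $k$ sub-blocks lying in distinct blocks among $V_1,\ldots,V_s$, take a general $U_J\subseteq V_J$ of density $x$. The sum of these spaces has the form $U(\mathbf z)$ with $r_1$ layers. It has no nontrivial relations in the squarefree multidegrees of the finer grading that avoid the leftover variables. There are $\mathcal O(b^{2k-1})$ other multidegrees, and each contributes a bounded amount to the defect.

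\smallskip\noindent
\textbf{Step 2: Strict growth.}
Fix $I\in\mathcal I$ and a multidegree $\alpha$ of total degree $k$ for the blocks $V_0,\ldots,V_s$. Put
\[
B(\mathbf z)=\{p\in S_\alpha\mid pV_I\subseteq U(\mathbf z)S_k\}\supseteq U_\alpha(\mathbf z):=U(\mathbf z)\cap S_\alpha .
\]
Let $\beta(r)=\dim B(\mathbf z)/U_\alpha(\mathbf z)$ for $r\le r_1$ general layers, and let $D=\dim S_\alpha=\Theta(b^k)$. We have $\dim U_\alpha(\mathbf z)=\theta r$, where $\theta=1$ if $S_\alpha=V_J$ for some $J\in\mathcal I$, and $\theta=0$ otherwise. By \eqref{eq:rho}, $\theta r_1<D/5$. For a further layer $z'$,
\begin{equation}\label{eq:mono}
B(\mathbf z,z')\supseteq B(\mathbf z)+U_\alpha(z').
\end{equation}
Thus $\beta(r+1)\ge\min(\beta(r),4D/5)$ for $r<r_1$. We claim that, for $r<r_1$,
\begin{equation}\label{eq:growth}
0<\beta(r)\le D/5\quad\Longrightarrow\quad\beta(r+1)>\beta(r).
\end{equation}

Suppose not, and write $\beta=\beta(r)$. Then \eqref{eq:mono} is an equality for general layers. Let $\mathbf z,\mathbf z'$ be general $r$-tuples. Exchanging the layers of $\mathbf z$ for those of $\mathbf z'$ one at a time gives
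\begin{equation}\label{eq:exchange}
B(\mathbf z')\subseteq B(\mathbf z)+U_\alpha(\mathbf z').
\end{equation}
Hence $B(\mathbf z)+B(\mathbf z')=B(\mathbf z)\oplus U_\alpha(\mathbf z')$ has dimension $2\theta r+\beta$, and $B_0=B(\mathbf z)\cap B(\mathbf z')$ has dimension $\beta$. Keep $\mathbf z,\mathbf z'$ fixed and let $\mathbf z''$ be general. As $3\theta r+\beta\le D$, the space $U_\alpha(\mathbf z'')$ meets $B(\mathbf z)+B(\mathbf z')$ trivially. By \eqref{eq:exchange},
\[
B(\mathbf z'')\subseteq\bigl(B(\mathbf z)+U_\alpha(\mathbf z'')\bigr)\cap\bigl(B(\mathbf z')+U_\alpha(\mathbf z'')\bigr)=B_0\oplus U_\alpha(\mathbf z'').
\]
The dimensions agree, so $B_0\subseteq B(\mathbf z'')$ for general $\mathbf z''$.

For $g\in\prod_i\mathrm{GL}(V_i)$ we have $B(g\mathbf z'')=gB(\mathbf z'')$. Thus each $gB_0$ also lies in $B(\mathbf z'')$ for general $\mathbf z''$. The representation $S_\alpha$ is irreducible and $B_0\ne0$, so finitely many $gB_0$ span $S_\alpha$. This contradicts $\dim B(\mathbf z'')=\theta r+\beta<D$ and proves \eqref{eq:growth}.

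\smallskip\noindent
\textbf{Step 3: $\beta(r)=0$ for $r\le\rho b^k$.}
Add a layer to $U(\mathbf z)$ entry by entry, starting with the entry in $V_I$. Then \eqref{eq:def} gives $\df(j+1)\ge\df(j)+\beta(j)$ for $j<r_1$. If $\beta(r)>0$, Step 2 yields $\beta(r+j)\ge\min(j,D/5)$ for $0\le j<r_1-r$. Since $r_1-r\ge(x-\rho)b^k$, we get $\df(r_1)=\Omega(b^{2k})$. For large $b$, this contradicts Step 1. The number of pairs $(I,\alpha)$ does not depend on $b$, so $\beta(r)=0$ for all of them.

\smallskip\noindent
\textbf{Step 4: Differentiating a relation.}
Let $q_1,\ldots,q_m$ be the entries of $r$ general layers, and let $\sum_jq_jp_j=0$ with $p_j\in S_k$. The map $(p_j)\mapsto\sum_jq_jp_j$ has locally constant rank, so the relation extends smoothly to nearby layers. Move one entry $q_i\in V_I$ in a direction $v\in V_I$. Differentiation gives $vp_i\in US_k$. As $US_k$ is multigraded, each component of $p_i$ lies in the corresponding space $B(\mathbf z)$. By Step 3, $p_i\in U$. So all coefficients of every relation lie in $U$.

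It remains to exclude $\sum_{j,l}c_{jl}q_jq_l=0$ with a symmetric matrix $c\neq0$. Such a relation also extends smoothly. Choose $i$ such that the $i$-th row of $c$ is nonzero, and move $q_i\in V_I$ in a direction $v\in V_I\setminus U$. This gives
\[
\sum_lq_l\Bigl(2c_{il}v+\sum_j\dot c_{jl}q_j\Bigr)=0.
\]
One of these coefficients lies outside $U$, a contradiction.
\end{proof}

To use Proposition~\ref{prop:free}, we need general spaces $U_I$ that are exposed in $V_I$.

\begin{lemma}\label{lem:multi}
Let $V_1,\ldots,V_k$ be blocks of size $b$, where $2^k$ divides $b$. Let $r=r_0(b/2)^{k-1}$ with an integer $1\le r_0\le b/2$. Then there is a nonempty Euclidean open set of $r$-dimensional subspaces of $V_{[k]}$ that are exposed in $V_{[k]}$.
\end{lemma}
\begin{proof}
Split each of $V_1,\ldots,V_{k-1}$ into $b/2$ planes, and let $y_1,\ldots,y_b$ be the variables of $V_k$. A \emph{type} $c$ is a choice of one plane in each $V_i$ with $i<k$. Let $F_c$ be the product of these planes and $W_c=F_cV_k$, so that $V_{[k]}=\bigoplus_cW_c$. We consider spaces $U=\bigoplus_cU_c$ with $U_c\subseteq W_c$ of dimension $r_0$.

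\smallskip\noindent
\textbf{A general such $U$ is free in $V_{[k]}$.}
We may assume $r_0=b/2$. Grade by the planes and $V_k$. It suffices to give, for each multidegree of $V_{[k]}V_{[k]}$, an example with only trivial relations in that multidegree. Suppose the multidegree involves two different planes at $d$ of the positions $i<k$, and a doubled plane at the others. Then $2^d$ types are involved, and each has a complementary type $\bar c$. The map in question is $\bigoplus_cU_c\otimes W_{\bar c}\to S_{2k}$.

If $d=0$, take
\begin{equation}\label{eq:example}
U_c=\langle \ell_jy_j\mid j\le r_0\rangle,
\end{equation}
where the $\ell_j\in F_c$ are pairwise coprime products of linear forms. Consider a relation $\sum_{j,j'}\ell_jy_j\cdot p_{jj'}y_{j'}=0$ with $p_{jj'}\in F_c$. Then $p_{jj'}=0$ if $j'=j$ or $j'>r_0$. Otherwise $\ell_jp_{jj'}+\ell_{j'}p_{j'j}=0$, so $(p_{jj'},p_{j'j})$ is a scalar multiple of $(\ell_{j'},-\ell_j)$. The relation is therefore trivial.

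If $d\ge1$, assign a type $c(j)$ to each $j\in[b]$, using each of the $2^d$ types equally often. Take general subspaces $A_j\subseteq F_{c(j)}$ of dimension $2^{d-1}$, and put $U_c=\bigoplus_{c(j)=c}A_jy_j$. This space has dimension $b/2$. Comparing coefficients of $y_jy_{j'}$, we need two facts:
\begin{enumerate}[(i)]
\item The maps $A_j\otimes F_{\overline{c(j)}}\to S$ are injective.
\item For $j\ne j'$, their images intersect in $A_jA_{j'}$ if $c(j),c(j')$ are complementary, and in zero otherwise.
\end{enumerate}
These are maximal rank conditions, so one example for each pair $j\ne j'$ suffices. Choose one of the $d$ positions, say $i$. If the two types are not complementary, choose it where they agree. Let $\ell$ be a product of general linear forms, one from each doubled plane and one from the plane of $c(j)$ at position $i$. Let $A_j$ be $\ell$ times the product of the other $d-1$ planes of $c(j)$. Define $\ell'$ and $A_{j'}$ likewise.

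Then (i) holds because those $d-1$ planes do not occur in the complementary type. A common element of the two images is divisible by $\ell\ell'$. If the types agree at $i$, it has degree one in their common plane, so it is zero. If they are complementary, its quotient by $\ell\ell'$ is multilinear in the remaining $2(d-1)$ planes, so it lies in $A_jA_{j'}$. This proves (ii).

\smallskip\noindent
\textbf{Some such $U$ is both exposed and free in $V_{[k]}$.}
Let $\sum_jp_jy_j\in W_c$ vanish on the real zeros of \eqref{eq:example}. Setting $y$ equal to the $j$-th unit vector shows that $p_j\in\R\ell_j$ for $j\le r_0$ and $p_j=0$ for $j>r_0$. So \eqref{eq:example} is exposed in $W_c$, and we saw that it is free in $W_c$. By Lemma~\ref{lem:open}, there is an open set of $U_c$ exposed in $W_c$.

Choose a general tuple $(U_c)$ from these open sets. Extend the exposing functionals $E_c$ by zero to all other multidegrees. The bilinear form of $\sum_cE_c$ is block diagonal on $\bigoplus_cW_c$, so $U$ is exposed in $V_{[k]}$. It is free by the first part. Another application of Lemma~\ref{lem:open} finishes the proof.
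\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}(a)]
Choose $0<\rho<\rho_k$ and $s\ge k$ such that
\[
\rho':=\rho\,k!\binom sk(s+1)^{-k}>\rho_k-\varepsilon .
\]
Let $b$ be the largest multiple of $2^kb_0$ with $(s+1)b\le n$, and form blocks as in \eqref{eq:blocks}. Put $r_0=\lfloor2^{k-1}\rho b\rfloor$ and $r=r_0(b/2)^{k-1}\le\rho b^k$. By \eqref{eq:rho}, $r_0\le b/2$. Lemma~\ref{lem:multi} and Proposition~\ref{prop:free} give spaces $U_I$ of dimension $r$, exposed in $V_I$ by functionals $E_I$, such that $U=\bigoplus_IU_I$ is free. Its dimension is $r\binom sk=(\rho'+o(1))N$.

We show that $U$ is exposed. Let $W=\bigoplus_{I\in\mathcal I}V_I$, and let $W'$ be the span of the other monomials of degree $k$. Extend each $E_I$ by zero to all other multidegrees. The product of a monomial in $V_I$ and a monomial $p\in S_k$ lies in $V_JV_J$ only if $J=I$ and $p\in V_I$. Hence the bilinear form of $\sum_IE_I$ is block diagonal on $\bigoplus_IV_I\oplus W'$. On $W$, it is psd with kernel $U$.

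A form $p\in S_k\setminus W$ contains a monomial that involves fewer than $k$ of the blocks $V_1,\ldots,V_s$. Set all variables outside this monomial to zero. Then $W$ vanishes and $p$ does not. So $W$ is exposed, say by $E'$. For large $t$, the functional $\sum_IE_I+tE'$ exposes $U$.

By Lemma~\ref{lem:open}, all spaces near $U$ are exposed. By Proposition~\ref{prop:cubic}, the general ones among them have no cubic relations. By Proposition~\ref{prop:cert}(a), their bases form an open set of certifiable tuples. For smaller $m$, project to the first $m$ entries and use Proposition~\ref{prop:cert}(b). The remaining claims follow from Proposition~\ref{prop:cert}(b) and Theorem~\ref{thm:blo}.
\end{proof}

\subsection{Random trace-free forms}\label{sec:random}
We now prove Theorem~\ref{thm:random}. The letter $C$ denotes constants that depend only on $k$. The number $\rho>0$ is small in terms of $k$, and $n$ is large in terms of $k$ and $\rho$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\tn{Z}=(\E\|Z\|^2)^{1/2}$ for a random matrix or scalar $Z$. The Gaussian tools (G1) and (G2) are stated in Appendix~\ref{app:gauss}.

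Let $V=\R^n$. Let $H\subseteq S_k\subseteq V^{\otimes k}$ be the space of trace-free forms, with orthogonal projection $P_H$ and dimension $N_H\sim N$. Identify operators on $V^{\otimes k}$ with tensors in $V^{\otimes2k}$. The matrices $M_E$ are then exactly the fully symmetric tensors. If $Y$ is a symmetric operator supported on $S_k$, its full symmetrization is
\[
\delta_k(Y+\Psi Y).
\]
Here $\Psi$ is a fixed sum of $\delta_k^{-1}-1$ permutations of the $2k$ tensor factors. There is one for each partition of $[2k]$ into two $k$-sets, other than the partition into row and column positions. We abbreviate $\Psi(A,B)=\Psi(AB^T+BA^T)$.

Let $M_0$ be the matrix of $(p,p')\mapsto\E[p(g)p'(g)]/k!$, with $g$ standard Gaussian in $V$. By Wick's formula, this form is $\langle p,p'\rangle$ plus a positive combination of the inner products of the iterated traces of $p$ and $p'$. Hence
\begin{equation}\label{eq:M0}
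M_0\succeq\id\text{ on }S_k,\qquad M_0P_H=P_H.
\end{equation}

Let $m=\lfloor\rho N_H\rfloor$. Let $G,G'$ be independent $n^k\times m$ matrices with independent $\mathcal N(0,1/N_H)$ entries, and put $Q=P_HG$. Up to scaling, the columns of $Q$ are independent Gaussian trace-free forms. Let $U$ be their span. For a $k$-set $I\subseteq[2k]$, let $Q_I\colon\R^m\otimes V^{\otimes k}\to V^{\otimes2k}$ be the map $Q\otimes\id$, with the output of $Q$ placed at the positions $I$. Define $G_I$ and $G'_I$ in the same way.

\begin{lemma}\label{lem:kron}
We have $\tn{\Psi(G,G')}\le C\sqrt\rho$. If $0<|I\cap J|<k$, then $\tn{G_I^TG'_J}\le C\sqrt\rho$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:gauss}.
\end{proof}

\begin{prop}\label{prop:random}
The space $U$ is exposed with probability $1-\mathcal O(n^{-k})$.
\end{prop}
\begin{proof}
\textbf{Step 1: A good event.} For a matrix $Q$ with columns in $H$, put
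\begin{align*}
\phi(Q)&=\bigl(\E_{G'}\|\Psi(Q,G')\|^2\bigr)^{1/2},\\
\eta(Q)&=\|Q^TQ-\id\|+\max_{0<|I\cap J|<k}\|Q_I^TQ_J\|+\phi(Q).
\end{align*}
By (G2) and Lemma~\ref{lem:kron}, $\tn{\phi(Q)}\le C\sqrt\rho$. The mean of $Q_I^TQ_J$ is, up to identity factors, $N_H^{-1}$ times the partial trace of $P_H$ over $|I\cap J|$ factors. Its norm is at most $n^{k-1}/N_H$. By (G1), (G2) and Lemma~\ref{lem:kron}, $\tn{Q_I^TQ_J-\E Q_I^TQ_J}\le C\sqrt\rho$. With the standard bound $\E\|Q^TQ-\id\|\le C\sqrt\rho$, we get $\E\eta\le C\sqrt\rho$.

On $\{\|Q\|\le3\}$, the function $\eta$ is $C$-Lipschitz for the Frobenius norm. For $\phi$, this holds because $\phi$ is a seminorm with $\phi(Q)\le C\|Q\|_F\tn{G'}\le C\|Q\|_F$. Apply Gaussian isoperimetry to the $\sqrt\rho$-neighbourhood of $\{\eta\le2\E\eta\}$. It gives a constant $K=K(k)$ with
\begin{equation}\label{eq:tail}
\Pr[\eta>K\sqrt\rho]\le e^{-\rho N_H/2}.
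\end{equation}

\smallskip\noindent
\textbf{Step 2: The certificate.} We use a least-squares certificate, as Cand\`es and Recht \cite{CR} do for matrix completion. Work on the open set $\Omega=\{\eta<3K\sqrt\rho\}$, where the singular values of $Q$ lie in $[\frac12,2]$. Let $P=QQ^+$ be the projection onto $U$. Let $\pi=\pi_U$ and $T=T_U$ be as in \eqref{eq:PT}, with $W=S_k$. Every $Y\in T$ can be written as
\begin{equation}\label{eq:R}
Y=QR^T+RQ^T,\qquad R=(\id-\tfrac12P)Y(Q^+)^T .
\end{equation}
For $Y,Y'\in T$, the number $\langle Y,\Psi Y'\rangle$ is therefore a sum of at most $C$ terms $\langle Q_Iw,Q_Jw'\rangle$. Here $0<|I\cap J|<k$, and $w,w'$ are rearrangements of $R,R'$. So $\pi\Psi$ has norm at most $C\eta\le\frac12$ on $(T,\|\cdot\|_F)$.

From now on, let $Y=Y(Q)\in T$ be the unique solution of
\begin{equation}\label{eq:Y}
Y+\pi\Psi Y=P,
\end{equation}
and define $R=R(Q)$ by \eqref{eq:R}. Both are smooth on $\Omega$, and $\|Y\|_F\le2\sqrt m$. The tensor $M=M_0-Y-\Psi Y$ is fully symmetric. By \eqref{eq:M0}, $\pi M_0=P$, so $\pi M=0$. Thus
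\begin{equation}\label{eq:M}
M=P^\perp(M_0-\Psi Y)P^\perp .
\end{equation}
It remains to show that $M_0-\Psi Y\succ0$ on $S_k$ with high probability.

\smallskip\noindent
\textbf{Step 3: The norm bounds the derivative.} Put $\zeta=1+\|(\Psi Y)P_H\|$. By \eqref{eq:Y} and \eqref{eq:M0}, both $\|Y\|$ and $\|MP_H\|$ are at most $C\zeta$. Move $Q$ in a direction $\dot Q$ with columns in $H$ and $\|\dot Q\|_F=1$. Then $\dot P=P_H\dot P$ and $\|\dot P\|_F\le C$. Differentiating $MP=0$ and $P^\perp YP^\perp=0$ gives
\[
(\dot Y+\Psi\dot Y)P=M\dot P,\qquad \dot Y-\pi\dot Y=\dot PYP^\perp+P^\perp Y\dot P.
\]
So $\pi(\dot Y+\Psi\dot Y)$ and $\dot Y-\pi\dot Y$ have Frobenius norm at most $C\zeta$. Moreover,
\[
(\id+\pi\Psi)\pi\dot Y=\pi(\dot Y+\Psi\dot Y)-\pi\Psi(\dot Y-\pi\dot Y).
\]
The inverse of $\id+\pi\Psi$ on $T$ has norm at most $2$. With \eqref{eq:R}, we conclude that
\begin{equation}\label{eq:lip}
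\|\dot Y\|_F+\|\dot R\|_F\le C\zeta.
\end{equation}

Let $\chi=\min\{1,\max\{0,2-\eta/(K\sqrt\rho)\}\}$. Its support is a compact subset of $\Omega$. Hence $\tilde Y=\chi Y$ and $\tilde R=\chi R$, extended by zero, are bounded Lipschitz functions of $Q$. Let $L(Q)$ be the sum of the norms of their derivatives, as linear maps between Frobenius norms. Then $L$ vanishes outside the support of $\chi$. By \eqref{eq:lip}, almost everywhere
\begin{equation}\label{eq:L}
L\le C\chi\zeta+C\sqrt{N_H}\,\mathbf 1\{\eta>K\sqrt\rho\}.
\end{equation}

\smallskip\noindent
\textbf{Step 4: The means.} The function $\eta$ is invariant under $\mathrm O(n)$ and under $Q\mapsto-Q$. As $R$ is odd in $Q$, we have $\E\tilde R=0$.

The symmetric operator $\E\tilde Y$ commutes with $\mathrm O(n)$, and its compression to $H^\perp$ is zero. The module $H$ is irreducible and occurs only once in $S_k$. Hence $\E\tilde Y=aP_H$ for a scalar $a$. From $|\tr Y|=|\tr PY|\le2m$ we get $|a|\le2\rho$.

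The tensor $P_H+\Psi P_H$ is fully symmetric and $\mathrm O(n)$-invariant, so it equals $\kappa M_0$ for a scalar $\kappa$. Pairing with $M_0$ gives $\kappa\|M_0\|_F^2=N_H/\delta_k$, so $0\le\kappa\le1/\delta_k$. Thus $\E\Psi\tilde Y=a(\kappa M_0-P_H)$, and
\begin{equation}\label{eq:mean}
\E\Psi\tilde Y\preceq C\rho M_0,\qquad\|(\E\Psi\tilde Y)P_H\|\le C\rho.
\end{equation}
Put $\xi=\|\Psi\tilde Y-\E\Psi\tilde Y\|$. Then $\chi\zeta\le1+C\rho+\xi$. By \eqref{eq:L} and \eqref{eq:tail},
\begin{equation}\label{eq:Lxi}
\tn L\le C(1+\tn\xi).
\end{equation}

\smallskip\noindent
\textbf{Step 5: The derivative bounds the norm.} Let $Q',Q''$ be independent copies of $Q$. Since $\Psi\tilde Y=\Psi(Q,\tilde R)$, (G1) gives
\[
\tn\xi\le C\,\tn{\Psi(Q,\mathrm D\tilde R(Q)Q')}+C\,\tn{\Psi(Q',\tilde R(Q))}.
\]
Given $Q$, the matrix $\mathrm D\tilde R(Q)Q'$ is centered Gaussian, and its covariance is at most that of $L(Q)G'$. By (G2), the first norm on the right is at most
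\[
\tn{L(Q)\phi(Q)}\le2K\sqrt\rho\,\tn L .
\]
For the second norm, fix $Q'$ and apply (G1) in the variable $Q$, using $\E\tilde R=0$. By (G2) and independence,
\[
\tn{\Psi(Q',\tilde R(Q))}\le C\,\tn{\Psi(Q',\mathrm D\tilde R(Q)Q'')}\le C\,\tn{L(Q)\phi(Q')}\le C\sqrt\rho\,\tn L.
\]
With \eqref{eq:Lxi}, this yields $\tn\xi\le C\sqrt\rho\,(1+\tn\xi)$. Since $\tn\xi$ is finite and $\rho$ is small, we obtain $\tn\xi\le\frac14$ and $\tn L\le C$.

The gradient of $\xi$ has norm at most $CL$. By the Gaussian Poincar\'e inequality, the variance of $\xi$ is at most $C/N_H$. Hence $\chi=1$ and $\xi\le\frac12$ with probability $1-\mathcal O(n^{-k})$. On this event, \eqref{eq:M0} and \eqref{eq:mean} give
\[
M_0-\Psi Y\succeq(1-C\rho)M_0-\tfrac12\id\succ0\quad\text{on }S_k.
\]
By \eqref{eq:M}, the matrix $M$ is psd with kernel $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Fix $\rho<\rho_k$ small enough for Proposition~\ref{prop:random}. Every $k$-form $p$ in $X_1,\ldots,X_{n-1}$ is the restriction to $X_n=0$ of the harmonic form $\sum_j(-1)^jX_n^{2j}\Delta^jp/(2j)!$, where $\Delta$ is the Laplacian. So the restrictions of the columns of $Q$ have a nondegenerate Gaussian distribution. By Proposition~\ref{prop:cubic} in $n-1$ variables, they are almost surely linearly independent and without cubic relations. The same then holds for the columns themselves.

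By Propositions~\ref{prop:random} and~\ref{prop:cert}(a), the columns are certifiable with probability $1-\mathcal O(n^{-k})$. Proposition~\ref{prop:cert}(b) gives all claims for every $m\le\rho N_H$. We may take $c_k=\rho/(2\,k!)$.
\end{proof}

\section{Applications}

\subsection{Mixtures of centered Gaussians}
Let $\Xi$ be a mixture of centered Gaussians with weights $\lambda_i$ and covariance forms $q_i=X^T\Sigma_iX$. Then
\[
\E\langle\Xi,X\rangle^{2d}=(2d-1)!!\sum_i\lambda_iq_i^d .
\]
So the moments of degree at most $6$ provide the power sums $f_1,f_2,f_3$. In \cite{Blo}, the covariances are shifted by a known form. We shift them by their mean instead.

\begin{proof}[Proof of Corollary~\ref{cor:gmm}]
Put $v_i=q_i-f_1=u_i-\sum_j\lambda_ju_j$. These forms are affinely independent, and they span a subspace $U_0$ of $\langle u_1,\ldots,u_m\rangle$. From the input we obtain
\[
\sum_i\lambda_iv_i^2=f_2-f_1^2,\qquad\sum_i\lambda_iv_i^3=f_3-3f_1f_2+2f_1^3 .
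\]
By Proposition~\ref{prop:cert}(b), $U_0=\sosupp(f_2-f_1^2)$, so a basis of $U_0$ can be computed. As $U_0$ has no cubic relations, the two forms have unique expressions $g_2,g_3$ as polynomials in this basis. These satisfy $g_d=\sum_i\lambda_i\ell_i^d$, where the linear form $\ell_i$ expresses $v_i$. Since $\sum_i\lambda_i=1$ and $\sum_i\lambda_i\ell_i=0$, a new variable $Z$ gives
\[
\sum_i\lambda_i(Z+\ell_i)^2=Z^2+g_2,\qquad\sum_i\lambda_i(Z+\ell_i)^3=Z^3+3Zg_2+g_3.
\]
The forms $Z+\ell_i$ are linearly independent. Theorem~\ref{thm:jennrich} recovers the pairs $(\ell_i,\lambda_i)$, and hence the pairs $(q_i,\lambda_i)$.

For any other mixture with the same moments, the shifted covariances lie in $\sosupp(f_2-f_1^2)=U_0$. They give another decomposition of the last two displayed forms. By Theorem~\ref{thm:jennrich}, it has more than $m$ addends or coincides with the first. The final claims follow from Theorems~\ref{thm:typical} and~\ref{thm:random}, since $\rho_2/2>0.09$ and $p$ can be chosen large.
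\end{proof}

\appendix
\section{Subspaces of tensor products}

Here $V_i$ are vector spaces of a common dimension $b$, indexed by finitely many \emph{sites}, and $V_I=\bigotimes_{i\in I}V_i$. All densities are rational. The words ``sufficiently divisible'' mean that $b$ is a multiple of an integer determined by the other data.

\begin{lemma}\label{lem:three}
There is a rational $\gamma>\rho_k$ such that the following holds for sufficiently divisible $b$. For each $k$-set $I\subseteq[3k]$, let $U_I\subseteq V_I$ be general of density $\gamma$. Then the sum of the spaces $U_{I_1}\otimes U_{I_2}\otimes U_{I_3}$, over all partitions of $[3k]$ into three $k$-sets, is direct.
\end{lemma}
\begin{proof}
Call a density \emph{$d$-admissible} if the analogous statement holds for partitions of $[dk]$ into $d$ sets of size $k$. Smaller densities are then admissible as well, and $\gamma_1=1$ is $1$-admissible. We claim that if $\gamma_{d-1}$ is $(d-1)$-admissible and $t_d\in(0,1)$ is rational, then
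\[
\gamma_d=\min\{t_d^{k-1},(1-t_d)^k\gamma_{d-1}\}
\]
is $d$-admissible. For $i\ge2$, write $V_i=V_i'\oplus V_i''$ with $V_i'$ of density $t_d$. Choose $U_I\subseteq V_1\otimes V'_{I\setminus\{1\}}$ if $1\in I$, and choose a general $U_I\subseteq V''_I$ otherwise. The product for a partition with $1\in I_1$ lies in $V_1\otimes V'_{I_1\setminus\{1\}}\otimes V''_{I_1^c}$. These spaces are independent for different $I_1$. For fixed $I_1$, the sum is direct because $\gamma_{d-1}$ is admissible. This proves the claim.

For $k=2,3,4$, take $(t_2,t_3)=(\frac25,\frac14)$. Then $\gamma_3$ equals $0.2025$, $0.0625$, $0.015625$, whereas $\rho_k$ is less than $0.184$, $0.052$, $0.015$, respectively. For $k\ge5$, take $(t_2,t_3)=(\frac12,\frac13)$. Then $\gamma_3=3^{-k}$, which exceeds $\rho_k$ by \eqref{eq:rho} and $\rho_5<0.004<3^{-5}$.
\end{proof}

The next lemma is essentially a special case of the tightness of Shearer's bound for the quantum local lemma, due to He, Li, Sun and Zhang \cite{HLSZ}. We include a short proof that uses their idea of splitting one site, which also underlies the proof above.

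\begin{lemma}\label{lem:two}
Let $(I_h)_h$ be a finite family of nonempty sets of sites, with repetitions allowed. Assume that each $I_h$ is disjoint from at most one other member, denoted $I_{h^*}$. Let $x_h\in(0,1)$ be rational, and put $x_{h^*}=0$ if $h^*$ does not exist. Suppose that the \emph{load}
\[
\omega=\sum_hx_h-\frac12\sum_hx_hx_{h^*}
\]
is less than $1$. If $b$ is sufficiently divisible and the $U_h\subseteq V_{I_h}$ are general of density $x_h$, then $\sum_hU_h\otimes V_{I_h^c}$ has density $\omega$.
\end{lemma}
\begin{proof}
The two summands of a disjoint pair span a space of density $x_h+x_{h^*}-x_hx_{h^*}$. So the density is at most $\omega$, and one example with equality suffices. We use induction on the number of sites.

Suppose first that every site is by itself a member of the family. Then there are at most two sites. If there are two, each singleton occurs once. Apart from such a pair, all $U_h$ are general subspaces of the whole tensor product, and the claim follows.

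Otherwise, choose a site $v$ such that $\{v\}$ is not a member, and let $\mathcal C=\{h\mid v\in I_h\}$. If $\mathcal C$ is empty, delete $v$. If not, let $\omega_0$ be the load of the family without $\mathcal C$. For $h\in\mathcal C$, put
\[
w_h=x_h(1-x_{h^*}),\qquad w=\sum_{h\in\mathcal C}w_h=\omega-\omega_0,\qquad x_h'=\frac{w}{1-x_{h^*}} .
\]
Since $\omega_0\ge x_{h^*}$ and $\omega<1$, we have $x'_h<1$. Decompose $V_v=\bigoplus_{h\in\mathcal C}V_v^h$ with $V_v^h$ of density $w_h/w$. For $h\in\mathcal C$, take $U_h=V_v^h\otimes U_h'$ with a general $U_h'\subseteq V_{I_h\setminus\{v\}}$ of density $x_h'$. Then $U_h$ has density $x_h$. Take the other $U_h$ general.

The sum now splits as $\bigoplus_{h\in\mathcal C}V_v^h\otimes W_h$. Here $W_h$ is the corresponding sum on the remaining sites, for the family formed by $I_h\setminus\{v\}$ and the members outside $\mathcal C$. Deleting $v$ creates no new disjoint pairs in this family, and its load is $\omega_0+x_h'(1-x_{h^*})=\omega$. By induction, each $W_h$ has density $\omega$.
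\end{proof}

\section{Gaussian estimates}\label{app:gauss}

We use the following facts about centered Gaussian vectors in finite dimension.
\begin{enumerate}[(G1)]
\item The Maurey--Pisier inequality \cite[Theorem 2.2]{Pis}. Let $F$ be a Lipschitz or polynomial map into a finite-dimensional normed space, and let $g'$ be an independent copy of $g$. Then
\[
\E\|F(g)-\E F(g)\|^2\le\tfrac{\pi^2}{4}\,\E\|\mathrm DF(g)g'\|^2 .
\]
\item If $\Cov g\preceq\Cov\hat g$, then $\E\|g\|^2\le\E\|\hat g\|^2$ for every seminorm. Indeed, $\hat g$ is distributed as $g$ plus an independent centered vector, so Jensen's inequality applies.
\item Let $Z$ be a centered Gaussian matrix with at most $d$ rows and columns, where $d\ge2$. Let $\Cov Z$ be the covariance matrix of its entries. Then
\[
\tn Z\le C\bigl(\|\E ZZ^T\|^{1/2}+\|\E Z^TZ\|^{1/2}+\|\Cov Z\|^{1/2}(\log d)^{3/2}\bigr).
\]
This follows from \cite[Corollary 2.2 and Lemma 2.5]{BBvH} and the equivalence of the first two moments of a Gaussian norm.
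\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:kron}]
Multiply by $N_H$ and reorder rows and columns. Each of the boundedly many summands of $\Psi(G,G')$ then takes the form
\[
Z=\sum_{c=1}^{d_0}A_c\otimes A_c',
\]
with independent standard Gaussian matrices $A_c$ of size $d_1\times d_2$ and $A'_c$ of size $d_2\times d_1$. Here $(d_0,d_1,d_2)=(m,n^t,n^{k-t})$ for some $0<t<k$. Likewise, $N_HG_I^TG_J'$ is the tensor product of an identity with such a $Z$, where $(d_0,d_1,d_2)=(n^t,m,n^{k-t})$ and $t=|I\cap J|$.

Condition on the $A_c$. The three norms in (G3), with their square roots taken, are $\sqrt{d_1}$, $\sqrt{d_2}$ and $1$ times the norms of the flattenings of the array $(A_c)_c$ of sizes
\[
d_1\times d_0d_2,\qquad d_2\times d_0d_1,\qquad d_0\times d_1d_2 .
\]
A standard Gaussian $a\times a'$ matrix $A$ satisfies $\tn A\le C(\sqrt a+\sqrt{a'})$. Therefore
\[
\tn Z\le C\Bigl(d_1+d_2+\sqrt{d_0d_1d_2}+\bigl(\sqrt{d_0}+\sqrt{d_1d_2}\bigr)(\log n)^{3/2}\Bigr).
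\]
In both cases, $d_0d_1d_2=mn^k$ and $\sqrt{d_0}+\sqrt{d_1d_2}=\mathcal O(n^{k-1/2})$. For large $n$, also $d_1,d_2\le\sqrt{mn^k}$. Hence $\tn Z\le C\sqrt{mn^k}\le C\sqrt\rho\,N_H$.
\end{proof}

\end{document}
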